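\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage[square]{natbib}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{question}{Open Question}

\title{Temporal Fair Division with a Moving Knife}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In temporal fair division, a batch of indivisible goods is divided on each of several days, and all valuations are known in advance. Cookson, Ebadian, and Shah proved that one can find, in polynomial time, an allocation that is stochastically-dominant envy-free up to one good (SD-EF1) on every day and proportional up to one good (PROP1) over the whole period. Their proof calls an algorithm for EF1 under cardinality constraints on an auxiliary instance, and needs a further lemma to carry PROP1 back to the real goods.

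We give a short proof of the full theorem that relies on no outside result. The agents pick goods in rounds, and a moving knife decides their places in each round. The same argument works for chores.
\end{abstract}

\section{Introduction}\label{sec:intro}

When the same people share resources day after day, they care about each day's outcome and about their totals. These concerns can pull apart. Round robin treats everyone fairly on any single day, but an agent who always picks last may fall far behind over time.

\citet{CES25} formalized this tension as \emph{temporal fair division}. Their main theorem reconciles the two concerns for any number of agents with additive valuations: there is an efficiently computable allocation that is SD-EF1 per day and PROP1 overall. The overall guarantee only compares each agent to her proportional share. Its proof, however, controls the envy between every pair of agents in an auxiliary instance. This leads us to ask:
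\begin{quote}
\emph{Is there a simpler proof that aims at proportionality directly?}
\end{quote}

\subsection{Our Results \& Techniques}

We give such a proof in Section~\ref{sec:general}. Like Cookson et al., we let the agents pick in rounds, and we let an agent value the $p$-th turn of a day as she values her $p$-th best good of that day. Picking in rounds gives SD-EF1 per day for a standard reason. The work lies in choosing the order within each round and in deducing PROP1 for the goods actually picked. We simplify both steps (see Table~\ref{tab:compare}).

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|p{0.19\textwidth}|p{0.41\textwidth}|p{0.30\textwidth}|}
\hline
\textbf{Step} & \textbf{\citet{CES25}} & \textbf{This paper} \\
\hline
Dividing the turns & EF1 under cardinality constraints \citep{BB18}, which uses envy graphs, cycle elimination, and topological orders; then EF1 $\Rightarrow$ PROP1 \citep{CFS17} & One sweep of a knife per agent (Lemma~\ref{lem:knife}) \\
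\hline
From turns to goods & A dominating bijection between two bundles, which a separate lemma extends to the best good outside each & An agent's favorite remaining good never survives a round (Lemma~\ref{lem:prop}) \\
\hline
\end{tabular}
\caption{The two steps in which the proofs differ.}
\label{tab:compare}
\end{table}

The knife gives every agent one turn per round, in such a way that moving to the front of a single round would bring her to her proportional share. No turn is ever reassigned, and there is no envy to keep track of. This guarantee also names the extra good needed for PROP1: it is the good she would have taken at the front of that round. In Section~\ref{sec:chores}, we observe that the argument extends to chores.

\subsection{Related Work}

\paragraph{Temporal fair division.}
We know of no earlier proof of the theorem other than that of \citet{CES25}. \citet{ELLNT25} study EF1 after every day. \citet{Chen26} achieves PROP1 after every arrival, without a per day requirement. \citet{MS26} achieve envy-freeness up to $O(n)$ goods per day and overall, where $n$ is the number of agents. These guarantees do not imply the one considered here.

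\paragraph{Picking sequences.}
Valuing turns by rank is the reduction to ordered instances of \citet{BL16}. It was applied category by category by \citet{HH22}, and day by day by \citet{CES25}, from whom we also take the grouping into rounds. The fact that picking in rounds yields SD-EF1 is well known \citep[see, e.g.,][]{Aziz20}; we include the usual proof.

\paragraph{Moving knives.}
Our induction is that of the cake-cutting procedure of \citet{DS61}. \citet{Suk19} and \citet{ACIW22} adapt that procedure to obtain approximately proportional allocations of indivisible items. The closest precedent for our sweep is the bag-filling algorithm of \citet{HH22} for maximin shares. It starts from the worst goods of each category and trades them for the best ones until some agent accepts the bundle. We apply this motion to rounds of turns, use the proportional share as the threshold, and hand out the bundle one step \emph{before} it is accepted. Our contribution is the observation that this replaces the EF1 subroutine and, at the same time, makes the passage from turns to goods immediate.

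\section{Preliminaries}\label{sec:prelim}

\subsection{Model}

We use the model and definitions of \citet{CES25}, and write $[r]=\{1,\dots,r\}$. There is a set $N=[n]$ of agents and a finite nonempty set $M$ of goods, partitioned into days $M_1,\dots,M_k$. Agent $i$ has a value $v_i(g)\ge 0$ for each good $g$, and $v_i(S)=\sum_{g\in S}v_i(g)$. An \emph{allocation} of $S\subseteq M$ is a partition $A=(A_1,\dots,A_n)$ of $S$ into possibly empty bundles.

\subsection{Fairness Desiderata}

For $X,Y\subseteq S$, write $X\succcurlyeq_i^{\mathrm{SD}}Y$ if, for every $g\in S$, the set $X$ contains at least as many goods worth $v_i(g)$ or more to agent $i$ as $Y$ does. This holds, in particular, if there is an injection $f:Y\to X$ with $v_i(f(y))\ge v_i(y)$ for all $y\in Y$.

\begin{definition}[SD-EF1]
An allocation $A$ of $S$ is SD-EF1 if, whenever $i,j\in N$ and $A_j\ne\emptyset$, some $g\in A_j$ satisfies $A_i\succcurlyeq_i^{\mathrm{SD}}A_j\setminus\{g\}$.
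\end{definition}

\begin{definition}[PROP1]
An allocation $A$ of $S$ is PROP1 if, whenever $i\in N$ and $A_i\ne S$, some $g\in S\setminus A_i$ satisfies $v_i(A_i\cup\{g\})\ge v_i(S)/n$.
\end{definition}

\subsection{Temporal Fairness}

An allocation $A$ of $M$ has a property \emph{per day} if, for every $t\in[k]$, the allocation $(A_1\cap M_t,\dots,A_n\cap M_t)$ of $M_t$ has it. It has the property \emph{overall} if $A$ itself has it.

\section{General Preferences}\label{sec:general}

This section contains the entire proof of the main theorem.

\begin{theorem}[\citealp{CES25}]\label{thm:main}
Every temporal fair division instance admits an allocation that is SD-EF1 per day and PROP1 overall, and one can be found in polynomial time.
\end{theorem}

Algorithm~\ref{alg:knife} first divides turns among the agents and then lets them pick. It uses two notions.

\paragraph{Turns and rounds.}
Add fewer than $n$ \emph{dummy} goods, worth $0$ to everyone, to each day, so that its number of goods is a multiple of $n$. Each agent fixes a strict ranking of each day's goods by non-increasing value, with the dummies last. A day has as many \emph{turns} as goods. At each turn, its owner takes her \emph{favorite} good, meaning her top-ranked remaining good of that day. Cut the turns of each day into \emph{rounds} of $n$ consecutive turns, and let $C_1,\dots,C_R$ be the rounds of all days in chronological order.

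\paragraph{Weights.}
If $x$ is the $p$-th turn of a day, let $w_i(x)$ be agent $i$'s value for the $p$-th good in her ranking for that day. Extend $w_i$ additively to sets of turns. Then $w_i$ is non-increasing along each round, and the total weight of all turns is $v_i(M)$. Only $p-1$ goods of the day are gone before turn $x$. Hence, no matter who owns which turns,
\begin{equation}\label{eq:turn}
\text{just before turn $x$, agent $i$'s favorite good is worth at least $w_i(x)$ to her.}
\end{equation}

\begin{algorithm}[ht]
\caption{Moving Knife over Rounds}\label{alg:knife}
\begin{algorithmic}[1]
\STATE Form the rounds $C_1,\dots,C_R$ and the weights $w_i$; set $L\gets N$
\WHILE{$L\ne\emptyset$}
  \STATE For $0\le s\le R$, let $K_s$ be the first turns of $C_1,\dots,C_s$ and the last turns of $C_{s+1},\dots,C_R$
  \STATE Find the least $s\ge1$ such that some $i\in L$ has $w_i(K_s)\ge w_i(C_1\cup\dots\cup C_R)/|L|$
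  \STATE Give $K_{s-1}$ to one such $i$; delete these turns from the rounds and $i$ from $L$
\ENDWHILE
\STATE Play all turns in chronological order, discard the dummies, and return the allocation $A$
\end{algorithmic}
\end{algorithm}

The first lemma shows what the loop achieves. Each iteration is one step of its induction.

\begin{lemma}[Moving-Knife Lemma]\label{lem:knife}
Let $C_1,\dots,C_R$ be $R\ge1$ disjoint rounds of $n$ turns each, and let $n$ agents have additive weights $w_i$ that are non-increasing along each round. The turns can be divided so that every agent $i$ owns exactly one turn of each round, and would have weight at least $\mu_i=w_i(C_1\cup\dots\cup C_R)/n$ if her turn in some one round were replaced by the first turn of that round.
\end{lemma}

\begin{proof}
We use induction on $n$. A single agent takes all turns. For $n\ge2$ and $0\le s\le R$, let $K_s$ consist of the first turns of $C_1,\dots,C_s$ and the last turns of $C_{s+1},\dots,C_R$. The average weight in a round lies between the weights of its last and first turns, so
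\[
w_j(K_0)\le\mu_j\le w_j(K_R)\qquad\text{for every agent $j$.}
\]
Take the least $s\ge1$ such that $w_i(K_s)\ge\mu_i$ for some agent $i$, and give her $K_{s-1}$. The claim holds for her, since moving to the front of $C_s$ changes $K_{s-1}$ into $K_s$.

Every other agent $j$ has $w_j(K_{s-1})\le\mu_j$, by the display if $s=1$ and by minimality if $s>1$. The remaining turns, $n-1$ per round, therefore weigh at least $(n-1)\mu_j$ for her. Divide them among the other $n-1$ agents by induction. Each such $j$ then reaches $\mu_j$ by moving to the front of some shortened round, and the front of the full round is at least as good.
\end{proof}

\begin{lemma}\label{lem:sd}
The output $A$ of Algorithm~\ref{alg:knife} is SD-EF1 per day.
\end{lemma}

\begin{proof}
Fix a day $t$ and agents $i,j$ with $A_j\cap M_t\ne\emptyset$. Dummies are taken last, so $j$'s first pick $g$ of the day is not a dummy. Map every other good $h\in A_j\cap M_t$ to the good that $i$ took in the preceding round. As $h$ was then available, $i$ ranks that good above $h$, so it is not a dummy and is worth at least $v_i(h)$ to her. The map is injective, and hence $A_i\cap M_t\succcurlyeq_i^{\mathrm{SD}}(A_j\cap M_t)\setminus\{g\}$.
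\end{proof}

\begin{lemma}\label{lem:prop}
The output $A$ of Algorithm~\ref{alg:knife} is PROP1 overall.
\end{lemma}

\begin{proof}
Fix an agent $i$, and let $a_r$ be her pick in round $C_r$. Let $C_s$ be the round that Lemma~\ref{lem:knife} provides for her, and let $g$ be her favorite good when $C_s$ begins. Applying \eqref{eq:turn} to the first turn of $C_s$ and to her own turns in the other rounds gives
\begin{equation}\label{eq:swap}
v_i(g)+\sum_{r\ne s}v_i(a_r)\;\ge\;\mu_i\;=\;\frac{v_i(M)}{n}.
\end{equation}
The good $g$ is taken during $C_s$: if nobody takes it ahead of $i$, she takes it herself. Thus $g\ne a_r$ for all $r\ne s$, and \eqref{eq:swap} yields $v_i(A_i\cup\{g\})\ge v_i(M)/n$. If $g\in M\setminus A_i$, we are done. Otherwise $g$ is a dummy or is already hers, so $v_i(A_i)\ge v_i(M)/n$ and any good in $M\setminus A_i$ will do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
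By Lemmas~\ref{lem:sd} and~\ref{lem:prop}, only the running time remains. There are $R=\sum_t\lceil|M_t|/n\rceil\le|M|$ rounds, and the weights are found by sorting. Consecutive sets $K_s$ differ in only one round, so each of the $n$ iterations takes $O(nR)$ arithmetic operations. To make her picks, each agent scans each of her rankings once. After sorting, the algorithm thus uses $O(n^2R)$ operations.
\end{proof}

Cookson et al.\ point out that PROP1 can be lost when a bundle improves, because the good to be added may become part of the bundle. This is why they need their bijection lemma. The issue does not arise above: the extra good is taken in round $C_s$, and \eqref{eq:swap} counts no other good from that round.

\section{Beyond Goods}\label{sec:chores}

Inequality~\eqref{eq:swap} says more than PROP1. An agent reaches her share even if she must \emph{exchange} her pick $a_s$ for the item $g$ of the same day (either may be a dummy). Moreover, its derivation does not use the signs of the values.

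So suppose that the items are \emph{chores}, with $v_i(c)\le0$ for all $i\in N$ and $c\in M$. For an allocation $A$ of $S$, both notions now constrain the agents $i$ with $A_i\ne\emptyset$. PROP1 asks for some $c\in A_i$ with $v_i(A_i\setminus\{c\})\ge v_i(S)/n$. SD-EF1 asks, for each $j\in N$, for some $c\in A_i$ and an injection $f:A_i\setminus\{c\}\to A_j$ with $v_i(x)\ge v_i(f(x))$ for all $x$.

\begin{corollary}
Every instance with chores admits an allocation that is SD-EF1 per day and PROP1 overall, and one can be found in polynomial time.
\end{corollary}

\begin{proof}
Run Algorithm~\ref{alg:knife} with the dummies ranked first. As $v_i(g)\le0$, inequality~\eqref{eq:swap} gives $v_i(A_i\setminus\{a_s\})\ge v_i(M)/n$. This proves PROP1; if $a_s$ is a dummy, any chore of $A_i$ may be removed instead.

For SD-EF1, fix a day on which $i$ receives a chore. Her last pick of that day is not a dummy; remove it. Map each of her other chores of the day to $j$'s pick in the following round. That pick is not a dummy, since all dummies go in the day's first round. It was also available when $i$ chose, so she values it no more than her own pick.
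\end{proof}

\section{Discussion}\label{sec:discussion}

Theorem~\ref{thm:main} follows from dividing turns proportionally, and a classical cake-cutting idea suffices to do so. Like the Dubins--Spanier procedure, our knife does not control overall envy. It therefore does not answer the question of \citet{CES25} on whether PROP1 can be strengthened to EF1 in the theorem.

The knife also ignores the totals at intermediate days: the first agent served picks first up to some round and last from then on. Since PROP1 after every day is achievable on its own \citep{Chen26}, we close with the following question.

\begin{question}
Is there always an allocation that is SD-EF1 per day and whose restriction to $M_1\cup\dots\cup M_t$ is PROP1 for every $t\in[k]$?
\end{question}

\begin{thebibliography}{99}

\bibitem[Aziz(2020)]{Aziz20}
H.~Aziz.
Simultaneously achieving ex-ante and ex-post fairness.
In \emph{Proceedings of WINE}, 2020.

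\bibitem[Aziz et~al.(2022)]{ACIW22}
H.~Aziz, I.~Caragiannis, A.~Igarashi, and T.~Walsh.
Fair allocation of indivisible goods and chores.
\emph{Autonomous Agents and Multi-Agent Systems}, 36, 2022.

\bibitem[Biswas and Barman(2018)]{BB18}
A.~Biswas and S.~Barman.
Fair division under cardinality constraints.
In \emph{Proceedings of IJCAI}, 2018.

\bibitem[Bouveret and Lema\^{\i}tre(2016)]{BL16}
S.~Bouveret and M.~Lema\^{\i}tre.
Characterizing conflicts in fair division of indivisible goods using a scale of criteria.
\emph{Autonomous Agents and Multi-Agent Systems}, 30(2):259--290, 2016.

\bibitem[Chen(2026)]{Chen26}
T.~Chen.
Temporal fair division: Simultaneous guarantees for goods and chores.
arXiv:2611.23782, 2026.

\bibitem[Conitzer et~al.(2017)]{CFS17}
V.~Conitzer, R.~Freeman, and N.~Shah.
Fair public decision making.
In \emph{Proceedings of EC}, 2017.

\bibitem[Cookson et~al.(2025)]{CES25}
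B.~Cookson, S.~Ebadian, and N.~Shah.
Temporal fair division.
In \emph{Proceedings of AAAI}, 2025. arXiv:2410.23416.

\bibitem[Dubins and Spanier(1961)]{DS61}
L.~E. Dubins and E.~H. Spanier.
How to cut a cake fairly.
\emph{American Mathematical Monthly}, 68(1):1--17, 1961.

\bibitem[Elkind et~al.(2025)]{ELLNT25}
E.~Elkind, A.~Lam, M.~Latifian, T.~Y. Neoh, and N.~Teh.
Temporal fair division of indivisible items.
In \emph{Proceedings of AAMAS}, 2025.

\bibitem[Hummel and Hetland(2022)]{HH22}
H.~Hummel and M.~L. Hetland.
Maximin shares under cardinality constraints.
In \emph{Proceedings of EUMAS}, 2022. arXiv:2106.07300.

\bibitem[Manurangsi and Suksompong(2026)]{MS26}
P.~Manurangsi and W.~Suksompong.
Two fish with one net: Temporal fair division and reconfiguration.
arXiv:2611.36179, 2026.

\bibitem[Suksompong(2019)]{Suk19}
W.~Suksompong.
Fairly allocating contiguous blocks of indivisible items.
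\emph{Discrete Applied Mathematics}, 260:227--236, 2019.

\end{thebibliography}

\end{document}
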